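\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Jac}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\title{Short proofs for oscillatory integral operators on manifolds:\\ constant curvature and finite contact order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of the main theorems of Dai, Gong, Guo and Zhang \cite{DGGZ} on Carleson--Sj\"olin operators, with the same exponents.

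The geometric theorems are obtained by differentiating the eikonal equation. Bourgain's condition for the distance function turns out to say that geodesic spheres are umbilic, and its contact order can be read off from one entry of the Jacobi operator. The metric need not be analytic.

The bound for H\"ormander-type operators of contact order $\le k$, valid for $p\ge \frac{10}{3}-\frac1{9k-6}$, is obtained from Lee's bilinear theorem by one polynomial partition and an induction on the radius.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns three related problems: H\"ormander-type oscillatory integrals, Carleson--Sj\"olin operators, and Nikodym maximal functions on manifolds. The introduction sets up each of them and records the earlier results that we need. Readers who know \cite{DGGZ} may begin with Section \ref{s:results}.

\subsection{H\"ormander-type oscillatory integrals}

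Write $z=(x,t)\in\R^{n-1}\times\R$. For a smooth phase $\phi$ and a smooth amplitude $a$ of small support, put
\[
T_Nf(z):=\int_{\R^{n-1}}e^{iN\phi(z;y)}a(z;y)f(y)\,dy .
\]
One asks for which $p$
\begin{equation}\label{e:main}
\|T_Nf\|_{p}\lesssim_\epsilon N^{-\frac np+\epsilon}\|f\|_p\qquad\text{for all }\epsilon>0,\ N\ge1 .
\end{equation}
H\"ormander's first condition (H1) is that $\nabla_z\nabla_y\phi$ has rank $n-1$. We label the coordinates so that $\nabla_x\nabla_y\phi$ is invertible. The level sets of $\nabla_y\phi(\,\cdot\,;y)$ are then curves, the \underline{characteristic curves}. Along such a curve $\gamma$, set
\begin{equation}\label{e:D}
D(s):=\nabla_y^2\phi(\gamma(s);y).
\end{equation}
The other conditions on $\phi$ are conditions on $D$ at the point in question.
\begin{itemize}
\item The phase is \underline{elliptic} if $D'$ is definite.
\item It satisfies \underline{Bourgain's condition} if $D''$ is a multiple of $D'$; see \cite{Bou} and \cite[Theorem 2.1]{GWZ}.
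\item For $n=3$, it has \underline{contact order} $\le k$ if the $k$-jets of $1,D_{11},D_{12},D_{22},\det D$ are linearly independent.
\end{itemize}
The last item restates the rank condition of \cite{DGGZ}, because subtracting a constant matrix from $D$ does not change the span of the five functions. None of these conditions depends on the parameter $s$. They do not depend on the coordinates either, since a change of variables in $y$ replaces $D$ by $L^TDL$ plus a constant.

For elliptic phases in $\R^3$, Lee \cite{Lee} proved \eqref{e:main} for $p\ge10/3$. This range is sharp in general \cite{BG,GHI}. Bourgain's condition gives more.

\begin{theorem}[Guo, Wang and Zhang {\cite[Theorem 1.3 and Section 4]{GWZ}}]\label{t:GWZ}
If $\phi$ is elliptic and satisfies Bourgain's condition everywhere, then \eqref{e:main} holds for $p>p_{\mathrm{GWZ}}(n)=2+\frac{2.5921}{n}+O(n^{-2})$.
\end{theorem}

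\subsection{Carleson--Sj\"olin operators on manifolds}

Let $\M$ be a neighborhood of $0\in\R^n$, $n\ge3$, with a smooth Riemannian metric. Let $\B$ be a small ball about $0$, contained in a strongly convex set. Given a hyperplane $\M'$, the \underline{reduced Carleson--Sj\"olin operator} is
\[
R_Nf(z):=\int_{\M'\cap\B}e^{iN\dist(z,y)}a(z)f(y)\,d\mathcal H^{n-1}(y),
\]
where $a$ is smooth and supported in $\B\setminus\M'$.

A pair $(z;y)$ with $y\in\M'$ and $z\ne y$ is \underline{admissible} if the geodesic from $y$ to $z$ leaves $\M'$ transversally. We shall see that this is exactly (H1). It is assumed for $z\in\operatorname{supp}a$ and $y\in\M'\cap\overline\B$. The same assumption is implicit in \cite{DGGZ}, whose proofs take $z$ near $0$ and $y$ near $(0,\epsilon)$.\footnote{It is automatic if $\M'$ is totally geodesic, and it cannot be dropped. In Euclidean $\R^3$ take $\M'=\{y_3=y_1^2\}$, which is a hyperplane in suitable coordinates. Let $f=e^{iNy_1}$ on the box $|y_1|\le cN^{-1/4}$, $|y_2|\le cN^{-1/2}$, and $f=0$ elsewhere. Then $|R_Nf|\gtrsim N^{-3/4}$ on an $N^{-1/2}$-tube along the first axis, so \eqref{e:main} fails for $p<11/3$.}

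\subsection{Nikodym problems on manifolds}

Let $z\in\frac12\B$ and let $\lambda<1$ be close to $1$. Take a geodesic of $\B$ through $z$, and let $\gamma_{z,\lambda}$ be its part at distance $\ge1-\lambda$ from $z$. Write $\gamma^\delta_{z,\lambda}$ for the $\delta$-neighborhood of this part. Following Sogge \cite{Sog}, define
\[
\mathcal N_{\delta,\lambda}f(z):=\sup_{\gamma}\ \delta^{1-n}\int_{\gamma_{z,\lambda}^\delta}|f| .
\]
A set $E$ is a \underline{Nikodym set} if, for each such $\lambda$, it contains some $\gamma_{z,\lambda}$ for all $z$ in a set of positive measure.

Let $\mathcal K_\delta$ be the Euclidean Kakeya maximal operator. Let $p_{\mathrm{HRZ}}(n)$ be the exponent dual to
\[
1+\min_{2\le k\le n}\max\Big\{\frac{2n}{(n-1)n+(k-1)k},\ \frac1{n-k+1}\Big\}.
\]

\begin{theorem}[Hickman, Rogers and Zhang {\cite[Theorem 1.2]{HRZ}}]\label{t:HRZ}
For $1<p\le p_{\mathrm{HRZ}}(n)$, we have $\|\mathcal K_\delta f\|_{L^p(S^{n-1})}\lesssim_\epsilon\delta^{1-\frac np-\epsilon}\|f\|_{L^p(\R^n)}$.
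\end{theorem}

\noindent{\bf Notations.} The Lebesgue measure of $E$ is $|E|$, and $\mathbf 1_E$ is its indicator function. We write $A\lesssim B$ for $A\le CB$, with subscripts marking the dependences that matter. Auxiliary letters are local to each section.

\section{Statement of main results}\label{s:results}

The first theorem is \cite[Theorem 2.2]{DGGZ}, together with the characterization behind it. In \cite{DGGZ}, part (b) is stated for analytic metrics.

\begin{theorem}\label{t:const}
The phase $\dist(z,y)$ satisfies Bourgain's condition at all admissible pairs in $\B$, for all $\M'$, if and only if the sectional curvature is constant on $\B$. Moreover:
\begin{enumerate}
\item[(a)] If the curvature is constant, then $R_N$ satisfies \eqref{e:main} for $p\ge p_{\mathrm{GWZ}}(n)$.
\item[(b)] If it is not, then for some $\M'$ and $a$ the operator $R_N$ fails \eqref{e:main} whenever
\[
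2\le p<\frac{20n-2}{10n-11}=\frac{2n}{n-1}+\frac{2}{(n-1)(10n-11)}.
\]
\item[(c)] If the curvature is constant and $1<p\le p_{\mathrm{HRZ}}(n)$, then
\[
\|\mathcal N_{\delta,\lambda}f\|_{L^p(\frac12\B)}\lesssim_{\lambda,\epsilon}\delta^{1-\frac np-\epsilon}\|f\|_p .
\]
Hence Nikodym sets have Minkowski dimension at least $p_{\mathrm{HRZ}}(n)$, which equals the number $d_{\mathrm{HRZ}}(n)$ of \cite{DGGZ}.
\end{enumerate}
\end{theorem}

The second theorem is \cite[Theorem 2.4]{DGGZ}.

\begin{theorem}\label{t:contact}
Let $n=3$ and $k\ge4$. Suppose that $\phi$ is elliptic and has contact order $\le k$ at the origin. Then there is $\epsilon_\phi>0$ such that \eqref{e:main} holds for
\[
p\ge\frac{10}3-\frac1{9k-6}
\]
and for every smooth $a$ supported within $\epsilon_\phi$ of the origin.
\end{theorem}

The third theorem determines the contact order of a distance function.

\begin{theorem}\label{t:chaos}
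Let $n=3$ and $k\ge4$. Let $(z;y)$ be admissible, with joining geodesic $\gamma$. The following are equivalent.
\begin{enumerate}
\item[(i)] The distance function has contact order $\le k$ at $(z;y)$.
\item[(ii)] For every parallel orthonormal frame $X_1,X_2$ normal to $\gamma$, the function $\Ric(X_1,X_2)$ along $\gamma$ has a nonzero $(k-3)$-jet at $z$.
\end{enumerate}
\end{theorem}

For $k=4$, item (ii) is Sogge's chaotic curvature condition \cite{Sog} along $\gamma$. The implication (ii)$\Rightarrow$(i) then gives \cite[Theorem 2.5]{DGGZ}, and Theorem \ref{t:contact} gives the range $p\ge3.3$. The equivalence for all $k$ is due, for analytic metrics, to Dai, Gong and Guo \cite[Section 2]{DGG}. They also show that the condition with $k=4$ never holds along all geodesics at once, so it is best stated for one geodesic at a time.

\medskip

Let us compare the proofs. The geometric part of \cite{DGGZ} uses Fermi coordinates, two-point boundary problems for Jacobi fields, and a Taylor expansion of a $4\times4$ determinant. The paper \cite{DGG} handles higher orders through recursion relations. We replace all of this by Lemma \ref{l:eikonal} and reduction of order for the Jacobi equation.

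As in \cite{DGGZ}, parts (a) and (c) of Theorem \ref{t:const} rest on \cite{GWZ} and \cite{HRZ}. We use only the statements of Theorems \ref{t:GWZ} and \ref{t:HRZ}. The reduction in (c) is not new: it is due to Gao, Liu and Xi \cite{GLX} and Tao \cite{Tao}. For (b) we give a direct example, a version of the compression examples in \cite{Bou,GWZ}. That space forms are characterized by umbilic geodesic spheres is classical.

The proof of Theorem \ref{t:contact} in \cite{DGGZ} imports from \cite{GWZ} an iterated partitioning algorithm for broad norms and a general polynomial Wolff theorem. We need neither. The required bound for tangential wave packets follows from Lee's bilinear theorem at the old exponent $10/3$ and H\"older's inequality, without using tangency at all. So ``tangent'' may simply mean ``close to the surface for a whole time interval''. The transverse case then reduces to counting endpoints of intervals, and no tangent planes or equidistribution estimates appear.

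The form of our induction hypothesis and the division into cases are Guth's \cite{Gut}. Bilinear partitioning arguments appear in Oh \cite{Oh}; see also Guo and Oh \cite{GO}. Counting directions through a semi-algebraic section is an idea of Katz and Rogers \cite{KR}, and the two bounds in Lemma \ref{l:wolff} are those found in \cite{DGGZ}. The passage from bilinear to linear estimates is a variant of \cite{TVV,BG}.

\section{Proof of Theorem \ref{t:chaos}}

\subsection{Preliminaries in Riemannian geometry}

Here $n\ge3$ is arbitrary. Let $\phi(z;y)=\dist(z,y)$, with $y$ in local coordinates on $\M'$. Fix $y_0\in\M'$ and a unit speed geodesic $\gamma$ with $\gamma(0)=y_0$. Subscripts on $\phi$ denote $y$-derivatives at $y_0$, while $\nabla$ and $\Hess$ are covariant and act in $z$. Thus $\nabla\phi=\gamma'$ at $\gamma(s)$, $s>0$.

In a parallel orthonormal frame of $\gamma'^\perp$, let $S(s)$ be the matrix of $\Hess\phi$. It is the shape operator of the geodesic sphere about $y_0$. Let $\Jac(s)$ be the matrix of the Jacobi operator $X\mapsto R(X,\gamma')\gamma'$. Both matrices are symmetric, and they satisfy the Riccati equation (see \cite{Pet})
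\begin{equation}\label{e:riccati}
S'+S^2+\Jac=0 .
\end{equation}

\begin{lemma}\label{l:eikonal}
Condition {\rm(H1)} holds at $(\gamma(s);y_0)$ if and only if $\gamma'(0)\notin T_{y_0}\M'$. In that case $\gamma$ is a characteristic curve, and there is an invertible matrix $V(s)$ with
\begin{equation}\label{e:key}
V'=-SV,\qquad D'=-V^TV,\qquad D''=2V^TSV .
\end{equation}
In particular $\phi$ is elliptic, and Bourgain's condition holds at $(\gamma(s);y_0)$ if and only if $S(s)$ is scalar.
\end{lemma}

\begin{proof}
By the first variation formula, $\phi_i(z)=-\langle\omega(z),\partial_{y_i}\rangle$, where $\omega(z)$ is the unit vector at $y_0$ pointing to $z$. The map $\omega$ is a submersion onto the unit sphere. The projection of that sphere to $T_{y_0}\M'$ is a local diffeomorphism exactly off the equator. This proves the first claim.

Differentiate $|\nabla\phi|^2=1$ in $y_i$, and then differentiate the result in $y_j$ or in $z$. This gives
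\[
\langle\nabla\phi,\nabla\phi_i\rangle=0,\qquad
\langle\nabla\phi,\nabla\phi_{ij}\rangle=-\langle\nabla\phi_i,\nabla\phi_j\rangle,\qquad
\nabla_{\nabla\phi}\nabla\phi_i=-(\Hess\phi)\nabla\phi_i .
\]
The first identity says that $\phi_i$ is constant on $\gamma$ and that $\nabla\phi_i\perp\gamma'$. Let $V$ have columns $\nabla\phi_i$; it is invertible by (H1). The other two identities read $D'=-V^TV$ and $V'=-SV$. Together they give $D''=2V^TSV$.
\end{proof}

\subsection{Contact orders along a geodesic}

Let $n=3$. Suppose that $J$ is an invertible matrix solution of $J''=-\Jac J$ such that $P:=J'J^{-1}$ is symmetric. Suppose that $F$ is symmetric and $F'=\pm(J^TJ)^{-1}$. Then
\[
(J^{-T})'=-PJ^{-T},\qquad (JF)'=J'F\pm J^{-T},\qquad (JF)''=-\Jac JF .
\]
So the four columns of $(J,JF)$ solve the Jacobi equation. They form a basis of its solutions, because $(JF)'-J'F$ is invertible. The $2\times2$ minors of $(J,JF)$ span the space
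\[
\det J\cdot\operatorname{span}\{1,F_{11},F_{12},F_{22},\det F\}.
\]
A change of basis does not alter the span of the minors. Multiplication by a nonvanishing function does not alter the rank of $k$-jets. Hence \emph{the rank of the $k$-jets of $1,F_{11},F_{12},F_{22},\det F$ is the same for all such pairs $(J,F)$.}

By \eqref{e:riccati} and \eqref{e:key}, one such pair is $(V^{-T},D)$, with $P=S$. We compute with a more convenient one. Shift the parameter so that $z=\gamma(0)$, and take
\[
J(0)=I,\qquad J'(0)=0,\qquad F(s)=\int_0^s(J^TJ)^{-1}.
\]
Here $P$ is symmetric because $J^TJ'-J'^TJ$ is constant, hence zero. Since $F=sI+O(s^3)$, for a symmetric matrix $C$ and scalars $c_0,c_1$ we have
\[
c_0+\tr(CF)+c_1\det F=c_0+s\tr C+c_1s^2+O(s^3).
\]
If this is $O(s^{k+1})$, then $c_0=c_1=\tr C=0$. A traceless symmetric matrix is off-diagonal in some orthonormal frame. Therefore (i) fails if and only if $F_{12}=O(s^{k+1})$ in some parallel orthonormal frame.

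Suppose that $\Jac_{12}=cs^j+O(s^{j+1})$. The equation $J''=-\Jac J$ shows that $J_{12}$ and $J_{21}$ both equal $-\frac{c\,s^{j+2}}{(j+1)(j+2)}+O(s^{j+3})$. Hence
\[
F_{12}'=-\frac{J_{11}J_{12}+J_{21}J_{22}}{(\det J)^2}=\frac{2c\,s^{j+2}}{(j+1)(j+2)}+O(s^{j+3}).
\]
Thus $F_{12}=O(s^{k+1})$ if and only if $\Jac_{12}=O(s^{k-2})$. In dimension three, $\Jac_{12}=\Ric(X_1,X_2)$. This proves Theorem \ref{t:chaos}.\qed

\section{Proof of Theorem \ref{t:contact}}

By interpolation with the trivial $L^\infty$ bound, it suffices to treat $p=\frac{10}3-\frac1{9k-6}$. This exponent satisfies
\begin{equation}\label{e:p}
\tfrac{13}4\le p\le\tfrac{10}3,\qquad (10-3p)(k-1)=p-3 .
\end{equation}

\subsection{Rescaled phases and a bilinear estimate}

We may assume that $\nabla_y\phi(0;0)=0$. Define $\Phi$ by $\nabla_y\phi(\Phi(v,t;y),t;y)=v$. At the point $z=(\Phi(v_0+\sigma x,t;y_0),t)$, Taylor's formula gives
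\begin{equation}\label{e:rescale}
\phi(z;y_0+\sigma y)=\phi(z;y_0)+\sigma v_0\cdot y+\sigma^2\psi(x,t;y),
\end{equation}
where
\[
\psi(x,t;y):=x\cdot y+\int_0^1(1-s)\big\langle\nabla_y^2\phi(z;y_0+s\sigma y)\,y,y\big\rangle\,ds .
\]
The phase $\psi$ depends smoothly on $(\sigma,v_0,y_0)$. When these parameters vanish it equals
\[
\psi_0=x\cdot y+\tfrac12\langle D(t)y,y\rangle,
\]
where $D$ is the matrix \eqref{e:D} of $\phi$ along the curve through the origin.

Fix small $t_1,c_0>0$, depending only on $\phi$. For $\sigma,|v_0|,|y_0|\le c_0$, the phases $\psi$ form a compact family close to $\psi_0$ on $|x|,|y|\le10$, $|t|\le3t_1$. They are therefore uniformly elliptic and uniformly of contact order $\le k$. All constants below are uniform over this family. Put
\[
U_0:=[-1,1]^2\times[-t_1,t_1],\qquad U:=2U_0,\qquad Y:=[-3,3]^2 .
\]
Let $\chi_1,\chi_2$ be smooth functions with disjoint supports in $[-1,2]^2$, taken from a fixed finite list. Set
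\[
S_jg(z):=\int e^{i\lambda\psi(z;y)}\chi_j(y)g(y)\,dy .
\]
We may assume that $g$ is supported in $Y$. We use the following case of Lee's theorem.

\begin{theorem}[Lee {\cite[Theorem 1.1]{Lee}}]\label{t:Lee}
For every $\delta>0$ and $\lambda\ge1$,
\[
\int_U|S_1g_1\,S_2g_2|^{5/3}\lesssim_\delta\lambda^{-3+\delta}\big(\|g_1\|_2\|g_2\|_2\big)^{5/3}.
\]
\end{theorem}

Lee's hypotheses are open conditions on the phase, and his constant is stable under small smooth perturbations. For $\psi_0$ the hypotheses are $\det D'\neq0$ and $|\langle D'(t)(y_1-y_2),y_1-y_2\rangle|\gtrsim1$ for $y_j\in\operatorname{supp}\chi_j$. They hold because $D'$ is definite.

Let $B\subset U$ be a cube of side $2\rho$, and put $r:=\lambda\rho$. H\"ormander's $L^2$ estimate \cite{Hor} says that $\|S_jg(\cdot,t)\|_{L^2([-2,2]^2)}\lesssim\lambda^{-1}\|g\|_2$. It gives $\int_B|S_1g_1\,S_2g_2|\lesssim\lambda^{-3}r\|g_1\|_2\|g_2\|_2$. By Theorem \ref{t:Lee} and H\"older's inequality,
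\begin{equation}\label{e:local}
\int_B|S_1g_1\,S_2g_2|^{p/2}\lesssim_\delta\lambda^{-3+\delta}\,r^{\frac{10-3p}4}\big(\|g_1\|_2\|g_2\|_2\big)^{p/2}.
\end{equation}
The task is to remove the power of $r$.

\begin{proposition}\label{p:bil}
For every small $\delta>0$,
\[
\int_{U_0}|S_1g\,S_2g|^{p/2}\lesssim_\delta\lambda^{-3+13\delta}\|g\|_2^2\|g\|_\infty^{p-2}.
\]
\end{proposition}

From now on constants may depend on $\delta$. We may assume that $\lambda$ is large in terms of $\delta$ and of the constants $d,K$ chosen below.

\subsection{Wave packets}

Let $B=z_0+[-\rho,\rho]^3\subset U$, with $z_0=(x_0,t_0)$ and time interval $I_0$. Suppose that $\lambda^{3\delta}\le r\le\lambda^{1-\delta}$. Put
\[
\nu:=r^{-1/2},\qquad \beta:=\lambda^\delta\nu\le\lambda^{-\delta/2},\qquad w:=\beta\rho .
\]
Let $[g]_\nu^2$ be the supremum of the averages of $|g|^2$ over squares of side $\nu$. Note that $\|g\|_2\lesssim[g]_\nu\le\|g\|_\infty$.

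Cover $[-1,2]^2$ by boundedly overlapping squares $\theta$ of side $\nu$ and center $y_\theta$. Take bumps $\chi_\theta$ adapted to them with $\sum\chi_\theta^2=1$ on $[-1,2]^2$. On $\theta$, expand
\[
\chi_\theta\, g\,e^{i\lambda\psi(z_0;\cdot)}=\sum_{\xi\in2\pi\nu^{-1}\Z^2}c_{\theta,\xi}\,e^{-i\xi\cdot y},
\qquad\text{and set}\qquad
g_{\theta,\xi}:=c_{\theta,\xi}\,\chi_\theta\, e^{-i\xi\cdot y-i\lambda\psi(z_0;y)} .
\]
Then $g=\sum g_{\theta,\xi}$ on $[-1,2]^2$. For $z\in B$, the $y$-derivatives of $\lambda(\psi(z;y)-\psi(z_0;y))$ are $O(r)=O(\nu^{-2})$. Integration by parts therefore gives, for every $L$,
\begin{equation}\label{e:decay}
|S_jg_{\theta,\xi}(z)|\lesssim_L\nu^2|c_{\theta,\xi}|\Big(1+\nu\big|\lambda\nabla_y\psi(z;y_\theta)-\lambda\nabla_y\psi(z_0;y_\theta)-\xi\big|\Big)^{-L}.
\end{equation}
So the terms with $|\xi|>Cr$ are negligible on $B$. For each remaining term there is a point $u$ with $|u-x_0|\lesssim\rho$ and $\nabla_y\psi(u,t_0;y_\theta)=\nabla_y\psi(z_0;y_\theta)+\xi/\lambda$.

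Let $t\mapsto(X(t;u,y),t)$ be the characteristic curve through $(u,t_0)$ with frequency $y$. Let $\Gamma_T$ be the Taylor polynomial of $X(\cdot\,;u,y_\theta)$ at $t_0$. Its degree $m=m(\delta)$ is chosen so that the error on $I_0$ is $O(\lambda^{-1})$. To the term $g_T:=g_{\theta,\xi}$ we attach the tube
\[
T:=\{(x,t)\in B:\ |x-\Gamma_T(t)|\le w\},
\]
and we call the graph of $\Gamma_T$ its \underline{core}.

For a set $\W$ of tubes, let $g_\W:=\sum_{T\in\W}g_T$, and let $\Theta(\W)$ be the union of their squares $\theta$. Since $\lambda\nu w=\lambda^\delta$, the bound \eqref{e:decay} gives (W1) below. Parseval's identity on each $\theta$ gives (W2) and (W3).
\begin{enumerate}
\item[(W1)] If $\W$ contains all tubes through $z\in B$, then $S_jg(z)=S_jg_\W(z)+O(\lambda^{-10}\|g\|_2)$.
\item[(W2)] If each tube lies in at most $L$ of the sets $\W_i$, then $\sum_i\|g_{\W_i}\|_2^2\lesssim L\|g\|_2^2$.
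\item[(W3)] We have $\|g_\W\|_2^2\lesssim|\Theta(\W)|\,[g]_\nu^2$, and $[g_\W]_{\nu'}\lesssim[g]_\nu$ for $\nu\le\nu'\le1$.
\end{enumerate}

\subsection{Polynomial Wolff axioms}

Let $Z$ be the zero set of a nonzero polynomial of degree $\le d$. Let $I\subset I_0$ be an interval of length $2\rho/K$. A tube is \underline{tangent on $I$} if its core is within $2w$ of $Z$ at every time $t\in I$.

\begin{lemma}\label{l:wolff}
If all tubes of $\W$ are tangent on $I$, then $|\Theta(\W)|\lesssim_{d,K}\lambda^{3\delta}r^{-\frac1{2(k-1)}}$.
\end{lemma}

\begin{proof}
Cover $Y$ by $O(\lambda^{2\delta})$ squares $Q$ of side $\lambda^{-\delta}$, and fix one of them. On the set where $t\in I_0$, $|u-x_0|\le C\rho$ and $y\in Q$, approximate $X$ in $C^1$ up to $O(\lambda^{-k-3})$ by a Taylor polynomial $\widetilde X$ of degree $O_\delta(1)$.

Let $\Omega$ be the set of $y\in Q$ for which some $u$ with $|u-x_0|\le C\rho$ satisfies
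\[
\dist\big((\widetilde X(t;u,y),t),Z\big)\le Cw\qquad\text{for all }t\in I .
\]
Since $|\nabla_yX|\lesssim\rho$ and $\rho\nu\le w$, we have $\Theta(\W)\cap Q\subset\Omega$. So it suffices to prove that $|\Omega|\lesssim\beta^{1/(k-1)}$.

We use standard facts on semi-algebraic sets \cite{vdD}, with all complexities bounded in terms of $d$ and $\delta$. The set $\Omega$ is semi-algebraic, and $u=u(y)$ can be chosen semi-algebraically. After discarding a null set, $\Omega$ is open and $u$ is $C^1$. On each line parallel to an axis, each component of $u$ has $O(1)$ intervals of monotonicity. Hence
\begin{equation}\label{e:BV}
\int_\Omega|u'(y)|\,dy\lesssim\rho .
\end{equation}

Consider the map $G(y,t):=(\widetilde X(t;u(y),y),t)$ on $\Omega\times I$. Its image lies within $Cw$ of $Z$ and in a ball of radius $O(\rho)$. By Wongkew's theorem \cite{Won}, such a set has volume $O_d(w\rho^2)$. Each fiber of $G$ has $O(1)$ components, hence $O(1)$ points at which $\det G'\ne0$. The area formula gives
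\begin{equation}\label{e:area}
\int_\Omega\Big(\frac1{|I|}\int_I|\det G'|\,dt\Big)dy\lesssim\beta\rho^2 .
\end{equation}

We now bound the inner average from below. Let $H(t)$ be the increment of $\nabla_y^2\psi$ along the curve $X(\cdot\,;u(y),y)$ between the times $t_0$ and $t$. Differentiating the identity $\nabla_y\psi(X,t;y)=\nabla_y\psi(u(y),t_0;y)$ gives
\[
\nabla_x\nabla_y\psi(X,t;y)\cdot\frac{d}{dy}X(t;u(y),y)=M-H(t),\qquad M:=\nabla_x\nabla_y\psi(u(y),t_0;y)\,u'(y).
\]
If $|u'|\le\lambda$, it follows that $|\det G'|\gtrsim|h(t)|-O(\lambda^{-k-1})$, where
\[
h(t):=\det(M-H(t))=\det M+\ell(H(t))+\det H(t).
\]
Here $\ell$ is a linear form on symmetric matrices with $|\ell|\lesssim|M|$. The error $\lambda^{-k-1}$ is much smaller than $\rho^k$.

The contact order condition gives $\sum_{j=1}^k|h^{(j)}(t_0)|\gtrsim1+|\ell|$, while $|h^{(k+1)}|\lesssim1+|\ell|$. All norms on polynomials of degree $\le k$ are equivalent, and $\rho$ is small. So the average of $|h|$ over $I$ is $\gtrsim\rho^k$.

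Suppose in addition that $|u'|\le c$, for a small constant $c$. Ellipticity gives $h''(t_0)=2\det H'(t_0)+O(c)\gtrsim1$, while $|h'''|\lesssim1$. In this case the average is $\gtrsim\rho^2$.

Insert these two lower bounds in \eqref{e:area}. Use \eqref{e:BV} on the sets $\{|u'|>\lambda\}$ and $\{|u'|>c\}$, respectively. Since $\rho/\lambda\le\beta$, we obtain
\[
|\Omega|\lesssim\beta\rho^{2-k}\qquad\text{and}\qquad|\Omega|\lesssim\beta+\rho .
\]
The first bound suffices if $\rho\ge\beta^{1/(k-1)}$, and the second suffices otherwise.
\end{proof}

\subsection{Polynomial partitioning: proof of Proposition \ref{p:bil}}

Put $q:=3+\delta<p$. For $r\ge1$, let $A(\rho)$ be the least constant such that
\begin{equation}\label{e:ind}
\int_B|S_1g\,S_2g|^{p/2}\le A(\rho)\,\lambda^{-3}\|g\|_2^q\,[g]_\nu^{p-q}
\end{equation}
for all $g$ and all cubes $B\subset U$ of side $2\rho$. Since $|S_jg|\lesssim\|g\|_2\lesssim[g]_\nu$, we have $A(\rho)\lesssim r^3$. We claim that, for a suitable $d=d(\delta)$ and any integer $K\ge2$,
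\begin{equation}\label{e:rec}
A(\rho)\le\tfrac12A(\rho)+C_d\,A(\rho/K)+C_{d,K}\lambda^{2\delta}\qquad\text{when }\lambda^{3\delta}\le r\le\lambda^{1-\delta}.
\end{equation}

Fix $B$ and $g$, normalized so that $\|g\|_2^q[g]_\nu^{p-q}=1$, and put $F:=\mathbf 1_B|S_1g\,S_2g|^{p/2}$. The errors in (W1) contribute $O_{d,K}(\lambda^{-10})$ to $\int F$, and we omit them.

We apply the polynomial partitioning theorem of Guth and Katz, in the form \cite[Theorem 1.4]{Gut}. It gives a nonzero polynomial of degree $\le d$, with zero set $Z$, such that $\R^3\setminus Z$ is a disjoint union of $\simeq d^3$ open sets $O$ on which $F$ has equal integrals. Let $W:=\{z:\dist(z,Z)\le w\}$.

\medskip\noindent\underline{Cellular case:} at least half of $\int F$ lies outside $W$. Then $\gtrsim d^3$ of the sets $O$ satisfy $\int_{O\setminus W}F\gtrsim d^{-3}\int F$. Let $g_O$ be the sum of the $g_T$ over the tubes that meet $O\setminus W$. The core of such a tube enters $O$. A polynomial curve of degree $m$ enters at most $md+1$ of the sets $O$. By (W2), one of our $\gtrsim d^3$ sets has $\|g_O\|_2\lesssim d^{-1}\|g\|_2$.

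Apply \eqref{e:ind} to this $g_O$. By (W1) and (W3),
\[
\int F\lesssim d^3\int_B|S_1g_O\,S_2g_O|^{p/2}\lesssim d^{3-q}A(\rho)\lambda^{-3}.
\]
Since $q>3$, we can fix $d$ so large that this gives $\int F\le\frac12A(\rho)\lambda^{-3}$.

\medskip\noindent\underline{Algebraic case:} at least half of $\int F$ lies in $W$. Cut $B$ into $K^3$ cubes $\Delta$ of side $2\rho/K$. Let $I$ be the time interval of $\Delta$. Let $g_\Delta^{\mathrm{tang}}$ be the sum over the tubes tangent on $I$. Let $g_\Delta^{\mathrm{trans}}$ be the sum over the other tubes that meet $\Delta\cap W$.

The times at which a given core is within $2w$ of $Z$ form a semi-algebraic set, hence a union of $O_d(1)$ intervals. If the tube contributes to $g_\Delta^{\mathrm{trans}}$, then $I$ meets this set and is not contained in it. So $I$ contains one of $O_d(1)$ endpoints. Over each $I$ a tube meets $O(1)$ cubes $\Delta$, because $w\le\rho/K$. Therefore (W2) gives
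\begin{equation}\label{e:trans}
\sum_\Delta\|g_\Delta^{\mathrm{trans}}\|_2^q\le\Big(\sum_\Delta\|g_\Delta^{\mathrm{trans}}\|_2^2\Big)^{q/2}\lesssim_d\|g\|_2^q,
\end{equation}
with a constant independent of $K$.

On $\Delta\cap W$, by (W1), we may replace $g$ by $g_\Delta^{\mathrm{trans}}+g_\Delta^{\mathrm{tang}}$. This splits $S_1g\,S_2g$ into four products. To the product with two transverse factors we apply \eqref{e:ind} on $\Delta$. By (W3) and \eqref{e:trans}, these products contribute $O_d(A(\rho/K)\lambda^{-3})$ in total.

Each of the other three products has a tangent factor, and we apply \eqref{e:local} to it. Both functions have $L^2$ norm $\lesssim\|g\|_2$, and $p-q\le p/2$. So Lemma \ref{l:wolff} and (W3) bound the contribution by a constant times
\[
\lambda^{-3+\delta}\,r^{\frac{10-3p}4}\,\|g_\Delta^{\mathrm{tang}}\|_2^{p-q}\|g\|_2^q
\ \lesssim_{d,K}\ \lambda^{-3+\frac32\delta}\,r^{\frac{10-3p}4-\frac{p-q}{4(k-1)}} .
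\]
By \eqref{e:p}, the last exponent of $r$ is $\delta/(4(k-1))$. Summing over the $K^3$ cubes proves \eqref{e:rec}.

\medskip
Absorb $\frac12A(\rho)$ and iterate \eqref{e:rec}, starting from $\rho=\lambda^{-\delta}$. After at most $1+\log\lambda/\log K$ steps we reach $r<\lambda^{3\delta}$, where $A\lesssim\lambda^{9\delta}$. Choose $K$ with $2C_d\le K^\delta$. Then $A(\lambda^{-\delta})\lesssim\lambda^{10\delta}$. Cover $U_0$ by $O(\lambda^{3\delta})$ cubes, and use $\|g\|_2^q[g]_\nu^{p-q}\lesssim\|g\|_2^2\|g\|_\infty^{p-2}$. This proves the proposition.\qed

\subsection{From the bilinear estimate to the linear one}

Take $\epsilon_\phi$ much smaller than $c_0$ and $t_1$. Expanding $a$ in a Fourier series in $y$, we reduce to $\mathcal Tf(z):=\int e^{iN\phi(z;y)}f(y)\,dy$. Here $|z|\le2\epsilon_\phi$, and $f$ is supported in a square $\tau_0$ of side $\sigma_0\simeq\epsilon_\phi$ about the origin. It suffices to prove
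\begin{equation}\label{e:restricted}
\int|\mathcal Tf|^p\lesssim N^{-3+14\delta}|E|\qquad\text{whenever }|f|\le\mathbf 1_E .
\end{equation}
Indeed, if $\|f\|_p=1$, then the parts of $f$ where $|f|\le N^{-10}$ or $|f|\ge N^{10}$ have $L^1$ norm $O(N^{-10})$. Only $O(\log N)$ dyadic level sets remain.

Write $f_\tau:=f\mathbf 1_\tau$. For $\sigma=2^{-j}\sigma_0$, let $\mathcal D_\sigma$ consist of the squares $\tau\subset\tau_0$ of side $\sigma$ whose corners lie on the grid of mesh $\sigma/3$ based at a corner of $\tau_0$. These squares overlap boundedly.

Fix $z$ and cut $\tau\in\mathcal D_\sigma$ into $6\times6$ equal squares. Let $\alpha$ be one for which $|\mathcal Tf_\alpha(z)|$ is largest. The square $\alpha$ and its neighbors lie in a $3\times3$ block $\tau'\in\mathcal D_{\sigma/2}$. The other $27$ squares $\alpha'$ do not touch $\alpha$, and they satisfy $|\mathcal Tf_{\alpha'}|\le|\mathcal Tf_\alpha\,\mathcal Tf_{\alpha'}|^{1/2}$ at $z$. Repeat the argument with $\tau'$, down to a scale $\sigma_*\simeq N^{-2/5}$. This gives
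\[
|\mathcal Tf|\le\max_{\tau\in\mathcal D_{\sigma_*}}|\mathcal Tf_\tau|+27\sum_{\sigma>\sigma_*}\ \max_{\tau\in\mathcal D_\sigma}\ \max_{\alpha,\alpha'\subset\tau}|\mathcal Tf_\alpha\,\mathcal Tf_{\alpha'}|^{1/2},
\]
where $\alpha$ and $\alpha'$ do not touch. For $\tau\in\mathcal D_{\sigma_*}$, the trivial $L^\infty$ bound and H\"ormander's $L^2$ bound give
\[
\int|\mathcal Tf_\tau|^p\lesssim\sigma_*^{2(p-2)}N^{-2}|E\cap\tau|\lesssim N^{-3}|E\cap\tau|,
\]
since $p\ge13/4$. There are $O(\log N)$ scales, so \eqref{e:restricted} will follow from
\begin{equation}\label{e:pair}
\int|\mathcal Tf_\alpha\,\mathcal Tf_{\alpha'}|^{p/2}\lesssim N^{-3+13\delta}|E\cap\tau| .
\end{equation}

Write $\tau=y_0+\sigma[0,1]^2$, $\lambda:=N\sigma^2$ and $G(y):=f_{\alpha\cup\alpha'}(y_0+\sigma y)$. Let $\chi_1$ and $\chi_2$ equal $1$ on the rescaled $\alpha$ and $\alpha'$, respectively. The ball $|z|\le2\epsilon_\phi$ is covered by the images of $U_0$ under the maps
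\[
(x,t)\mapsto z=(\Phi(v_0+\sigma x,t;y_0),t),\qquad v_0\in\sigma\Z^2,\quad|v_0|\le c_0 .
\]
These maps have Jacobian $\simeq\sigma^2$. By \eqref{e:rescale},
\[
|\mathcal Tf_\alpha\,\mathcal Tf_{\alpha'}|(z)=\sigma^4|S_1g_{v_0}\,S_2g_{v_0}|(x,t),\qquad g_{v_0}(y):=e^{iN\sigma v_0\cdot y}G(y).
\]

Let $g_{v_0}^\flat$ be obtained from $g_{v_0}$ by a smooth Fourier cutoff to $|\xi|\le C\lambda$. Then $\|g^\flat_{v_0}\|_\infty\lesssim1$. Since $N\sigma v_0\in\lambda\Z^2$, Plancherel's theorem gives $\sum_{v_0}\|g^\flat_{v_0}\|_2^2\lesssim\|G\|_2^2$. By non-stationary phase, $S_j(g_{v_0}-g_{v_0}^\flat)=O(\lambda^{-10}\|G\|_2)$ on $U_0$. These errors are harmless, as there are only $O(\sigma^{-2})=O(\lambda^4)$ values of $v_0$. Proposition \ref{p:bil} now bounds the left side of \eqref{e:pair} by a constant times
\[
\sigma^{2p+2}\lambda^{-3+13\delta}\|G\|_2^2\le\sigma^{2p-6}N^{-3+13\delta}|E\cap\tau| .
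\]
This proves \eqref{e:pair}. As $\delta>0$ is arbitrary, Theorem \ref{t:contact} follows.\qed

\section{Proof of Theorem \ref{t:const}}

\subsection{Bourgain's condition and constant curvature}

If the curvature is constant, the geodesic spheres have scalar shape operators. Bourgain's condition then holds by Lemma \ref{l:eikonal}.

Conversely, assume Bourgain's condition. Fix $z\in\B$ and a unit vector $v\in T_z\M$. Choose $y_0$ slightly behind $z$ on the geodesic $\gamma$ tangent to $v$. Choose a hyperplane through $y_0$ that is transverse to $\gamma$ and misses $z$. By Lemma \ref{l:eikonal}, $S$ is scalar along $\gamma$ near $z$. By \eqref{e:riccati}, so is $\Jac$. Thus all planes containing $v$ have the same sectional curvature.

Any two planes in $T_z\M$ each share a line with some third plane. So the sectional curvature depends only on $z$. Since $n\ge3$, Schur's lemma shows that it is constant.

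\subsection{Proof of Theorem \ref{t:const}: Part (a)}

The phase is elliptic by Lemma \ref{l:eikonal}, and we have just verified Bourgain's condition. A partition of unity and Theorem \ref{t:GWZ} give \eqref{e:main} for $p>p_{\mathrm{GWZ}}(n)$. The loss $N^\epsilon$ allows us to reach the endpoint, by interpolation with the trivial $L^2$ bound.

\subsection{Proof of Theorem \ref{t:const}: Part (b)}

By the argument above, Bourgain's condition fails at some admissible pair $(z_0;y_0)$ with $z_0\notin\M'$. Take $a$ of small support and equal to $1$ near $z_0$. Move the pair to the origin. Subtract from $\phi$ a function of $z$ and a function of $y$, so that $\phi(z;0)=\phi(0;y)=0$. Use $x:=\nabla_y\phi(z;0)$ as the first $n-1$ coordinates.

Since $\phi$ is elliptic, after a linear change in $y$ and possibly reversing $t$ we have $D(t)=tI+t^2H+O(t^3)$. The matrix $H$ is symmetric and not scalar. Moreover,
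\begin{equation}\label{e:normal}
\nabla_y\phi=x+D(t)y+O(|x||y|+|y|^2),\qquad\nabla_y^2\phi=O(|x|+|t|).
\end{equation}
Diagonalize $H$, and then rotate in the plane of two eigenvectors with different eigenvalues. Now $H$ is block diagonal, and its first block is $2\times2$ with $H_{12}\ne0$. Let $M$ have the single nonzero entry $M_{12}=1/H_{12}$, and put $M(t):=M+tI+t^2H$. The first block of $M(t)$ has norm $\simeq1$ and determinant $O(t^3)$. The other block has norm $O(t)$.

Let $N=\rho^{-11}$. Let $\{y_j\}$ be a maximal $\rho^5$-separated subset of $\{|y|\le\rho^3\}$. For a small constant $c$, put
\[
f_j(y):=e^{iN(My_j)\cdot y}\,\mathbf 1_{\{|y-y_j|\le c\rho^5\}},\qquad T_j:=\{(x,t):|t|\le\rho,\ |x+M(t)y_j|\le\rho^6\}.
\]
Fix $(x,t)\in T_j$. By \eqref{e:normal}, the phase $\phi+(My_j)\cdot y$ has gradient $O(\rho^6)$ at $y_j$ and Hessian $O(\rho)$. So it varies by $O(c/N)$ on the support of $f_j$, and $|R_Nf_j|\gtrsim\rho^{5(n-1)}$ on $T_j$.

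There are $\simeq\rho^{-2(n-1)}$ tubes, so $\sum|T_j|\simeq\rho^{4n-3}$. Let $U$ be their union. Each time slice of $U$ lies in a box with sides $\simeq\rho^3,\rho^6,\rho^4,\dots,\rho^4$. Hence $|U|\lesssim\rho^{4n-2}$.

Choose signs so that $f=\sum\pm f_j$ satisfies $\int_U|R_Nf|^2\ge\sum\int_U|R_Nf_j|^2$. By H\"older's inequality,
\[
\|R_Nf\|_p^p\ge|U|^{1-\frac p2}\Big(\int_U|R_Nf|^2\Big)^{\frac p2}\gtrsim\rho^{4n-2+p(5n-\frac{11}2)} .
\]
On the other hand, $N^{-n}\|f\|_p^p\lesssim\rho^{14n-3}$. Letting $\rho\to0$, we see that \eqref{e:main} forces $p\ge\frac{20n-2}{10n-11}$.

\subsection{Proof of Theorem \ref{t:const}: Part (c)}

We follow \cite{GLX,Tao}. Central projection of the sphere or of the hyperboloid gives coordinates on $\B$ in which geodesics are straight lines. By finite decomposition and symmetry, it suffices to consider lines $(x+s\omega,t+s)$ through $z=(x,t)$ with $|\omega|\lesssim1$ and $|s|\simeq_\lambda1$.

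Fix $t$. The projective map
\[
\pi_t(x',t'):=\frac{(x',1)}{t'-t}
\]
sends $(x+s\omega,t+s)$ to $(\omega,0)+s^{-1}(x,1)$. So lines through $(x,t)$ become lines of direction $(x,1)$. On the bounded region where $|t'-t|\simeq_\lambda1$, the map $\pi_t$ is bi-Lipschitz, uniformly in $t$. Let $f_t$ be the restriction of $f$ to this region, composed with $\pi_t^{-1}$. For small $\delta$, the maximal function at $(x,t)$ is then bounded by a constant times $\mathcal K_{C\delta}f_t$ in the direction $(x,1)$. Apply Theorem \ref{t:HRZ} for each $t$, and integrate in $t$. This gives the stated bound.

Finally, let $f$ be the indicator of the $\delta$-neighborhood $E_\delta$ of a Nikodym set. Then $\mathcal N_{\delta,\lambda}f\gtrsim1$ on a fixed set of positive measure. Hence $|E_\delta|\gtrsim\delta^{n-p+p\epsilon}$ with $p=p_{\mathrm{HRZ}}(n)$, which is the dimension bound.\qed

\end{document}
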